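# High frequency boundary elements for arbitrary polygons and polyhedra with a vanishing number of unknowns per wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct and analyse a hybrid numerical-asymptotic boundary element method for plane wave scattering by an arbitrary sound-soft Lipschitz polygon ($d=2$) or polyhedron ($d=3$). The obstacle may have several components and may trap rays in any way. Conventional methods use at least of order $k^{d-1}$ degrees of freedom, where $k$ is the wavenumber. We prove that $O(k^{d-4/3})$ suffice, up to logarithmic factors, for any algebraic accuracy. The main basis functions are polynomials times plane waves, carried along billiard trajectories of length about $k^{1/3}$, and they do not depend on the incident direction. The approximation estimate holds at every large $k$. A least-squares Galerkin method attains the same accuracy for all large $k$ outside a set of arbitrarily small measure.

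## 1. Introduction

The solution of a time harmonic scattering problem oscillates on the scale of the wavelength $2\pi/k$. A piecewise polynomial boundary element method in $\mathbb R^d$ therefore uses at least of order $k^{d-1}$ unknowns. Hybrid numerical-asymptotic (HNA) methods reduce this number by building the oscillations into the basis. They approximate the boundary solution by

$$V_0(x)+\sum_m V_m(x)\,e^{ik\psi_m(x)},\tag{1.1}$$

where $V_0$ and the phases $\psi_m$ come from ray theory, and the amplitudes $V_m$ are piecewise polynomials. See [6] for a survey.

Chandler-Wilde, Hewett, Langdon and Twigger [7] gave the first analysis of such a method for a nonconvex obstacle. They showed that about $\log^2k$ unknowns suffice for a class of polygons defined by an orthogonality condition and a visibility condition, and asked how far these conditions can be relaxed. Their visibility condition excludes trapping. Once rays can be trapped, a corner may be seen through arbitrarily many reflections, so that no finite list of ray phases describes the solution.

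The purpose of this paper is to obtain a saving by a power of $k$ with no condition on the rays at all, in both two and three dimensions. For every Lipschitz polygon or polyhedron, and every integer $2\le p\le c_0k$, we construct an explicit function $\Psi$ and a space $V$ such that

$$\dim V\le Ck^{d-4/3}p^{d+1/3}\log^2k,\qquad 
\inf_{v\in V}\frac{\|\partial_nu-\Psi-v\|_{L^2(\Gamma)}}{\|\partial_nu\|_{L^2(\Gamma)}}\le Ck^7e^{-p}.$$

This is Theorem 5.2. With $p$ proportional to $\log k$, the number of unknowns is $k^{2/3}$ for polygons and $k^{5/3}$ for polyhedra, up to logarithms. To our knowledge, no bound of order $o(k^{d-1})$ was known for general polygons, or for general polyhedra.

We depart from (1.1) in one respect: a single amplitude serves for many reflections. A beam of width $\varepsilon$ between flat mirrors keeps its shape over a distance $T\approx k\varepsilon^2$, unless it meets a corner or an edge. The beams that end at corners or edges should account for a fraction $\varepsilon$ of the $k^{d-1}$ unknowns. The others should account for a fraction $1/T$, since each is used about $T$ times. Balancing the two gives $\varepsilon\approx k^{-1/3}$.

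Two estimates make this rigorous. The first splits any Helmholtz solution exactly into directional components, and shows that each is a polynomial times a plane wave along a whole beam, up to an exponentially small error. The second controls nearly periodic rays, whose beams overlap themselves and so defeat a count by volume.

The paper is organised as follows. In §2 we state the problem and its integral equation formulation. In §3 we define the beams, which we call tubes, state the bound on their number, and prove the regularity estimates. The bound on the number of tubes is proved in §4. The approximation space is defined and analysed in §5, and the Galerkin method in §6. In §7 we discuss what remains open.

We close with some comments on the literature. HNA methods have been analysed for convex polygons [8, 17], screens [16], the nonconvex class of [7] (see also [15]), and a convex polygon accompanied by small obstacles [14]. In those settings they are far more economical than ours. The $hp$ method of [19] uses of order $k^{d-1}$ unknowns, and the phase space methods of [10, 11] use about $k^{d-1/2}$.

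Several of our ideas have antecedents. Summation of beams goes back at least to [21], and the reduction of a wave problem to a Poincaré section to [2]. Coverings of phase space by tubes that do not overlap themselves are central in [3]. Extracting ray directions from local Bessel coefficients is the idea of [1]. The periodic structure of billiard trajectories that stay away from corners and edges is studied in [13, 4], and our Lemma 4.1 is a quantitative statement in that spirit.

## 2. Problem statement and integral equation formulation

Let $d\in\{2,3\}$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set whose boundary $\Gamma$ consists of finitely many flat faces. Assume that $D=\mathbb R^d\setminus\overline\Omega$ is connected. Let $\Sigma$ be the set of corners if $d=2$, and the union of the closed edges if $d=3$. Fix $R\ge1$ with $\overline\Omega\subset B_{R/4}$. Constants $C,c>0$ depend only on $\Omega$ and $R$ unless stated otherwise, and $k\ge1$ throughout.

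Given $u^i(x)=e^{ikx\cdot\mathbf a}$ with $|\mathbf a|=1$, the total field $u\in C^2(D)\cap C(\overline D)$ satisfies $\Delta u+k^2u=0$ in $D$ and $u=0$ on $\Gamma$, and $u^s=u-u^i$ satisfies the Sommerfeld radiation condition. Let $\mathbf n$ be the unit normal pointing into $D$, and let $\Phi$ be the outgoing fundamental solution. Then $\partial_nu\in L^2(\Gamma)$ and

$$u(x)=u^i(x)-\int_\Gamma\Phi(x,x')\,\partial_nu(x')\,ds(x').\tag{2.1}$$

Moreover

$$\mathcal A\,\partial_nu=f,\qquad \mathcal A=\tfrac12\mathcal I+\mathcal D_k'-ik\mathcal S_k,\qquad f=\partial_nu^i-iku^i,$$

where $\mathcal S_k$ and $\mathcal D_k'$ are the single-layer and adjoint double-layer operators. The operator $\mathcal A$ is invertible on $L^2(\Gamma)$. For these facts see [6, §2]. The following bounds are used only in §6.

**Lemma 2.1.**

(i) ([5, Theorem 3.6]) $\|\mathcal A\|\le Ck^{(d-1)/2}$.

(ii) ([18, Theorem 1.1 and §1.3]) For every $\delta>0$ there are a set $\mathcal J\subset[1,\infty)$ of measure at most $\delta$, and constants $C_\delta$ and $m$, such that $\|\mathcal A^{-1}\|\le C_\delta k^m$ for $k\in[1,\infty)\setminus\mathcal J$.

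As in [7], put $M(u)=\sup_D|u|$. Since $u^s\to0$ at infinity, $1\le M(u)<\infty$.

**Lemma 2.2.** There is $q>2$, depending only on $\Omega$, such that

$$\|\partial_nu\|_{L^q(\Gamma)}\le Ck^2M(u),\qquad M(u)\le Ck^2\|\partial_nu\|_{L^2(\Gamma)}.$$

*Proof.* Let $-\Delta\chi=1$ in $D\cap B_R$, with $\chi=0$ on $\Gamma$ and $\chi=1$ on $\partial B_R$. On a Lipschitz polygon or polyhedron, such a solution belongs to $H^{3/2+s}$ for some $s>0$ [12]. Hence $\partial_n\chi\in L^q(\Gamma)$ for some $q>2$. The maximum principle gives $|u|\le k^2M(u)\chi$, so $|\partial_nu|\le k^2M(u)\partial_n\chi$ on each open face. This is the first bound.

Define $q_1>2$ by $1/q_1=1/4+1/(2q)$. The functions $\Phi(x,\cdot)$ are bounded in the dual of $L^{q_1}(\Gamma)$, uniformly in $x$ and $k$. So (2.1) gives $|u^s|\le C\|\partial_nu\|_{L^{q_1}}$ on $\overline D$. As $|u^s|=1$ on $\Gamma$, it follows that

$$M(u)\le C\|\partial_nu\|_{L^{q_1}}\le C\|\partial_nu\|_{L^2}^{1/2}\,\big(k^2M(u)\big)^{1/2}.\qquad\square$$

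## 3. Rays, tubes and regularity of solutions

### 3.1. Unfolding

Glue two copies of $\overline D$ along $\Gamma$, and call the result $X$. Then $X\setminus\Sigma$ is a flat manifold whose geodesics project to billiard trajectories. We extend $u$ to $X$ by giving it the opposite sign on the second copy. By the reflection principle it solves the Helmholtz equation on $X\setminus\Sigma$.

Let $r(x)$ be the distance in $X$ from $x$ to $\Sigma$. For a unit tangent vector $\rho=(x,\omega)$, put $r(\rho)=r(x)$, and let $\rho_t$ be its image under the geodesic flow at time $t$. The flow is defined for all time for almost every $\rho$, and it preserves Liouville measure $\mu$. Since $\Sigma$ has codimension two,

$$\mu\{r\le W\}\le CW^2\quad\text{for bounded }W.\tag{3.1}$$

Write points of $\mathbb R^d$ as $z=(s,y)$, with $y\in\mathbb R^{d-1}$. Suppose that $r(\rho_s)\ge w>0$ for $s$ in an interval $J\ni0$. The exponential maps along the trajectory then combine into a local isometry

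$$E_\rho:\{z:\operatorname{dist}(z,J\times\{0\})<w\}\to X\setminus\Sigma,$$

which takes the vector $((s,0),e_1)$ to $\rho_s$. We call its convex domain a *capsule*. We use the same symbol for its action on unit vectors.

For $L>0$ define a metric on unit vectors by

$$\operatorname{dist}_L(\rho,\rho')=\inf\{\text{length}+L\times\text{angle}\}.$$

The infimum is over paths in $X\setminus\Sigma$ joining the base points, and the angle is that between $\rho'$ and the parallel transport of $\rho$. The function $r$ is 1-Lipschitz for this metric.

**Lemma 3.1.**

(i) If $\eta=\operatorname{dist}_L(\rho,\rho')<r(\rho)$, then $\rho'=E_\rho(z,\omega)$ with $|z|+L\angle(\omega,e_1)=\eta$. If also $r(\rho_s)>(1+|t|/L)\eta$ for all $s$ between $0$ and $t$, then $\operatorname{dist}_L(\rho_t,\rho'_t)\le(1+|t|/L)\eta$.

(ii) If $L\ge1$ and $\eta\le\min(r(\rho),1)$, the ball of radius $\eta$ about $\rho$ has measure at least $c\eta^d(\eta/L)^{d-1}$.

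(iii) There is $t_*>0$ such that $\operatorname{dist}_L(\rho_t,\rho)\ge t$ whenever $0\le t\le t_*$ and $L\ge1$.

*Proof.* For (i), lift the path by $E_\rho$ and straighten it. Then use $|z+t(\omega-e_1)|\le|z|+|t|\angle(\omega,e_1)$.

For (ii), note that the ball in $X$ of radius $c\min(r(x),1)$ about $x$ meets at most one face, and so is an embedded Euclidean ball.

For (iii), choose $t_*$ so that each ball of radius $t_*$ in $X$ lies in a neighbourhood, of radius at most 1, that is a cone with some apex $x_0$. The vector field $Y=x-x_0$ is well defined there, with $\nabla Y=\mathrm{Id}$ and $|Y|\le1$. The function $Y\cdot\omega$ increases by exactly $t$ along the flow. Along a competing path it changes by at most the length plus the angle. $\square$

### 3.2. Tubes

Let $b$ be a large constant and let $\varepsilon>0$ be small. Put $T=1/\varepsilon$ and $\operatorname{dist}=\operatorname{dist}_T$. Call $\rho$ *admissible* if it is based on $\Gamma$ and $r(\rho)\ge(b+2)\varepsilon$. For such $\rho$ define two intervals containing $0$:

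- $J(\rho)$ is the largest one in $[-T,T]$ on which $r(\rho_s)\ge(b+1)\varepsilon$;
- $J^*(\rho)$ is the largest one in $[-2T,2T]$ on which $r(\rho_s)\ge b\varepsilon$.

The *tube* of $\rho$ is the set of $\rho'$ with $\operatorname{dist}(\rho',\rho_s)\le\varepsilon$ for some $s\in J^*(\rho)$.

We call $\rho$ *incoming* if $\rho_{-t}$ lies over the sphere $|x|=R$ for some $t>0$ with $-t\in J(\rho)$. Otherwise we call it *confined*. The following theorem is proved in §4.

**Theorem 3.2.** There is $b_1$, depending only on $\Omega$ and $R$, with the following property. Let $b\ge b_1$, and let $\varepsilon$ be small enough in terms of $b$. Then a sequence of confined vectors, none of which lies in the tube of an earlier one, has at most $C_b\,\varepsilon^{4-3d}\log^2(1/\varepsilon)$ members.

For the rest of §3, and in §§5–6, let $p$ be an integer with $2\le p\le c_0k$, and set

$$\theta=10^{-4},\qquad \varepsilon=\theta(p/k)^{1/3},\qquad \nu=\lceil\theta^{-1}(k/p)^{2/3}\rceil,\qquad b=\max(b_1,8\theta^{-2}+3).$$

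We take $c_0$ small enough that Theorem 3.2 applies, that $\nu$ is large, and that $p\nu\le k/20$. These choices give

$$kT\le\theta p\nu^2,\qquad k\varepsilon\le\theta p\nu,\qquad \varepsilon^2\le2\theta/\nu,\qquad 4p\nu/k<(b-2)\varepsilon.\tag{3.2}$$

### 3.3. Directional components

Write $\mathsf D=\nabla/(ik)$, and let $\mathbb S$ be the unit sphere in $\mathbb R^d$. If $v$ solves the Helmholtz equation and $P$ is a polynomial, then $P(\mathsf D)v$ depends only on the restriction of $P$ to $\mathbb S$.

**Lemma 3.3.** Let $P$ have degree at most $n$, where $n\ge1$. Let $v$ solve the Helmholtz equation in the ball of radius $(n+1)/k$ about $z$. Then

$$|P(\mathsf D)v(z)|\le Cn^2\sup_{\mathbb S}|P|\,\sup|v|.$$

*Proof.* On $\mathbb S$ write $P=\sum_{m\le n}Y_m$, with $Y_m$ harmonic and homogeneous of degree $m$. With $m'=m+d/2-1$ we have

$$\int_{\mathbb S}v(z+\varrho\omega)Y_m(\omega)\,d\omega=(2\pi)^{d/2}i^m(k\varrho)^{1-d/2}J_{m'}(k\varrho)\;Y_m(\mathsf D)v(z).$$

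For plane waves this is the Funk–Hecke formula. It follows for general $v$ by expansion in regular spherical waves, each of which is a superposition of plane waves.

For $m\ge1$ take $k\varrho=m'$, and use $J_{m'}(m')\ge c\,m'^{-1/3}$ [20, (10.14.2), (10.19.8)]. This gives $|Y_m(\mathsf D)v(z)|\le Cm\|Y_m\|_{L^2(\mathbb S)}\sup|v|$. The term $m=0$ is trivial. Now sum over $m$. $\square$

Define a polynomial $\kappa$ of degree $\nu$, and a Jackson-type kernel $K$ of degree $2p\nu$, by

$$\kappa(\cos\psi)=\frac{\sin((2\nu+1)\psi/2)}{(2\nu+1)\sin(\psi/2)},\qquad K=\kappa^{2p}.$$

For $t\in[-1,1]$ we have

$$|\kappa(t)|\le1,\qquad (1-t)\kappa(t)^2\le\frac1{2\nu^2}.\tag{3.3}$$

The *directional component* of $u$ is

$$F(x,\omega)=K(\omega\cdot\mathsf D)u(x).$$

It is defined intrinsically on the unit vectors of $X\setminus\Sigma$.

By symmetry, $\int_{\mathbb S}K(\omega\cdot\xi)\,\omega\,d\omega=c_K\xi$ for $\xi\in\mathbb S$, where $c_K=\int_{\mathbb S}K(\omega_1)\omega_1\,d\omega$. Bernstein's inequality shows that $K(\cos\psi)\ge1/2$ for $|\psi|\le1/(4p\nu)$. Also $K\ge0$, and (3.3) gives $K\le(2\nu^2)^{-p}$ on $[-1,0]$. Since $p\ge2$ and $\nu$ is large, $c_K\ge c(p\nu)^{1-d}\ge ck^{-2}$.

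Fix a cubature rule on $\mathbb S$ with nodes $\omega_j$ and positive weights $\lambda_j$ that is exact in degree $2p\nu+1$. A product Gauss rule does this with $O((p\nu)^{d-1})$ nodes. On each open face we obtain the exact identity

$$\partial_nu(x)=\sum_j\beta_j\,F(x,\omega_j),\qquad \beta_j=\frac{ik\lambda_j\,\omega_j\cdot\mathbf n}{c_K},\qquad \sum_j|\beta_j|\le Ck^3.\tag{3.4}$$

Here directions in $\mathbb R^d$ are identified with tangent vectors to $X$ by reflection across the face.

### 3.4. Behaviour along a tube

For $\vartheta\in\mathbb R^{d-1}$, let $\omega(\vartheta)=(\cos|\vartheta|,\ \vartheta\sin|\vartheta|/|\vartheta|)$.

**Theorem 3.4.** Let $0\in J\subset[-2T,2T]$ be an interval. Let $v$ be a bounded solution of the Helmholtz equation in the capsule of radius $b\varepsilon$ about $J\times\{0\}$. Put

$$a(s,y,\vartheta)=e^{-iks}K(\omega(\vartheta)\cdot\mathsf D)v(s,y),$$

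and let $a_p$ be its Taylor polynomial of degree $p-1$ at the origin. Then

$$|a-a_p|\le Ck^2e^{-p}\sup|v|$$

whenever $(s,y)$ is within $2\varepsilon$ of $J\times\{0\}$ and $|\vartheta|\le\varepsilon^2$.

*Proof.* For $\xi=(\xi_1,\xi')\in\mathbb S$ put $\langle\xi\rangle=1+\nu^2(1-\xi_1)$. Let $e\in\mathbb R^{d-1}$ be a unit vector, and let $\zeta(t)=\xi_1\cos t+(\xi'\cdot e)\sin t$. For real $t$ this equals $\xi\cdot\omega(te)$. We first show that

$$|K(\zeta(t))|\le(102/\langle\xi\rangle)^p\qquad(t\in\mathbb C,\ |t|\le1/\nu).\tag{3.5}$$

A trigonometric polynomial of degree $n$ is bounded by $e^{n|\operatorname{Im}t|}$ times its supremum on the real line. So (3.3) gives

$$|\kappa(\zeta)|^2\le \mathrm e^2,\qquad \nu^2|1-\zeta||\kappa(\zeta)|^2\le \mathrm e^3/2,$$

where $\mathrm e=2.718\ldots$. Since $|\xi'|^2\le2(1-\xi_1)$, we also have

$$|\zeta-\xi_1|\le\nu^{-2}+2|\xi'|/\nu\le\tfrac12(1-\xi_1)+5\nu^{-2}.$$

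Hence $\langle\xi\rangle\le11+2\nu^2|1-\zeta|$, and $\langle\xi\rangle|\kappa(\zeta)|^2\le11\mathrm e^2+\mathrm e^3<102$. This proves (3.5).

Now fix $(s,y,\vartheta)$ as in the theorem, and let $h(\tau)=a(\tau s,\tau y,\tau\vartheta)$ for $0\le\tau\le1$. Put

$$\phi(\xi)=k\big(s(\xi_1-1)+y\cdot\xi'\big).$$

By Leibniz's rule,

$$\frac{h^{(p)}(\tau)}{p!}=e^{-ik\tau s}\,(P(\mathsf D)v)(\tau s,\tau y),\qquad P=\sum_{j=0}^p\frac{(i\phi)^j}{j!}K_{p-j}.$$

Here $K_l(\xi)$ is the $l$th Taylor coefficient of $\sigma\mapsto K(\xi\cdot\omega((\tau+\sigma)\vartheta))$ at $\sigma=0$.

We have $|s|\le3T$, $|y|\le2\varepsilon$ and $\nu|\xi'|\le\langle\xi\rangle$. So (3.2) gives $|\phi|\le5\theta p\langle\xi\rangle$ on $\mathbb S$. By (3.2), (3.5) and Cauchy's estimate on the disc $|\sigma|\le1/(4\theta)$,

$$|K_l|\le(4\theta)^l(102/\langle\xi\rangle)^p.$$

Therefore

$$\sup_{\mathbb S}|P|\le(510\,\theta)^p\sum_j\frac{p^j}{j!}\le e^{-p}.$$

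The degree of $P$ is at most $3p\nu$. By the last inequality in (3.2), Lemma 3.3 applies at $(\tau s,\tau y)$. Taylor's theorem for $h$ completes the proof. $\square$

### 3.5. Behaviour on incoming rays

Let $\rho$ be incoming, and let $\rho_{-t}$ be the vector over $|x|=R$. Denote its projection to $\mathbb R^d$ by $(x^0,\omega^0)$, and put $E=E_{\rho_{-t}}$.

Near the origin, $E$ followed by the projection to $\mathbb R^d$ is a rigid motion $g$. Define on all of $\mathbb R^d$ the plane wave $v^i=\pm u^i\circ g$, with the minus sign if $\rho_{-t}$ lies in the second copy of $\overline D$. This is the incident wave after reflection along the ray.

**Lemma 3.5.** If $|z-te_1|\le2\varepsilon$, then

$$\big|F(E(z,e_1))-K(\omega^0\cdot\mathbf a)\,v^i(z)\big|\le Ck^2e^{-p}\big(M(u)+\|\partial_nu\|_{L^1(\Gamma)}\big).$$

*Proof.* Apply Theorem 3.4 to $v=u\circ E-v^i$, with $J=[0,t]$ and $\vartheta=0$. It remains to bound

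$$a_p(z,0)=(Q(\mathsf D)v)(0),\qquad Q(\xi)=K(\xi_1)\sum_{j<p}\frac{(i\phi(\xi))^j}{j!}.$$

Near the origin $v=\pm u^s\circ g$, so we may use (2.1).

The ray from $x^0$ in the direction $\omega^0$ meets $\Gamma\subset B_{R/4}$. Hence every $x'\in\Gamma$ satisfies $\angle(x'-x^0,\omega^0)<\pi/4$. So $z'=g^{-1}x'$ has first coordinate at least $R/2\ge1/2$. For $z''$ near the origin, the plane wave representation of the fundamental solution reads

$$\Phi(z'',z')=\frac{i}{2(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}e^{ik\xi\cdot(z''-z')}\,\frac{d\zeta}{\gamma},\qquad k\xi=(-\gamma,\zeta),$$

where $\gamma=\sqrt{k^2-|\zeta|^2}$ and $\operatorname{Im}\gamma\ge0$.

Write $\operatorname{Im}\gamma=k\sinh\tau$. Either $\tau=0$ and $\xi_1\in[-1,0]$, or $\xi_1=\cos(\pi/2+i\tau)$. In both cases the definition of $\kappa$ and (3.2) give

$$|\kappa(\xi_1)|\le\nu^{-1}e^{2\nu\tau},\qquad|\phi(\xi)|\le8\theta p\nu^2e^{\tau}.$$

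Since $\nu^{-2}\le8\theta$ and $5p\nu\le k/4$, we obtain

$$|Q(\xi)|\le(8\theta)^pe^p\,e^{5p\nu\tau}\le e^{-p}e^{\operatorname{Im}\gamma/4}.$$

At $z''=0$ the exponential in the integral has modulus at most $e^{-\operatorname{Im}\gamma/2}$. Thus

$$|Q(\mathsf D)\Phi(\cdot,z')(0)|\le Ce^{-p}\int e^{-\operatorname{Im}\gamma/4}\,\frac{d\zeta}{|\gamma|}\le Ck^{d-2}e^{-p}.$$

Integration over $\Gamma$ gives the result. $\square$

## 4. Proof of Theorem 3.2

We shall show that thinner versions of the tubes are disjoint, and then compare volumes. A tube that returns close to its starting point has less volume than its length suggests, so we first show that such returns are rare. The reason is that a nearly periodic ray passes its nearest corner or edge again and again, in both directions of time. Tilting the ray either way then brings it closer to $\Sigma$.

### 4.1. Nearly periodic rays

Let $X_0$ be the part of $X$ lying over $\overline{B_{R+1}}$. Put $\bar r=\max_{X_0}r$ and $\Lambda=300+\bar r/t_*$. For $L\ge t_*$ define the *clearance*

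$$w(\rho)=\min_{|s|\le\Lambda L}r(\rho_s).$$

Let $\mathcal R(\eta,L)$ be the set of $\rho$ based in $X_0$ such that

$$w(\rho)\ge b_0\eta,\qquad \operatorname{dist}_L(\rho_t,\rho)\le\eta\quad\text{for some }t\in[L,2L].$$

**Lemma 4.1.** If the constant $b_0$ is large enough, then for $L\ge t_*$ and $0<\eta\le1/2$,

$$\mu(\mathcal R(\eta,L))\le C\eta L\log(1/\eta).$$

*Proof.* In Steps 1 and 2 we fix $\rho\in\mathcal R(\eta,L)$ and write $w=w(\rho)$, so that $w\le\bar r$. The constants in these steps do not depend on $b_0$, which is chosen large compared with them. Let $E=E_\rho$ be defined on the capsule of radius $w$ about $[-\Lambda L,\Lambda L]\times\{0\}$. The function $\tilde r=r\circ E$ is 1-Lipschitz there.

*Step 1: the nearest part of $\Sigma$ recurs.* By Lemma 3.1(i), there is a rigid motion $g$ with

$$E(z+te_1)=E(gz)$$

near $z=0$. It satisfies $|g(0)|\le\eta$, and its linear part turns $e_1$ through an angle at most $\eta/L$. The identity extends to the convex set on which both sides are defined.

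On the capsule $|z|\le2\Lambda L$. So $gz$ is within $3\Lambda\eta$ of $(s,Oy)$, for a fixed orthogonal map $O$ of $\mathbb R^{d-1}$. Hence

$$|\tilde r(s+t,y)-\tilde r(s,Oy)|\le3\Lambda\eta\tag{4.1}$$

whenever $|y|\le w/2$ and $s,s+t\in[-\Lambda L,\Lambda L]$. Each shift below uses (4.1) at most $2\Lambda$ times.

Start from a point of the axis where $\tilde r=w$, and shift it by a multiple of $t$. This gives $s_1\in[0,t)$ with $\tilde r(s_1,0)\le w+C\eta$. From $(s_1,0)$ move a distance $w/2$ along a shortest path to $\Sigma$. We reach a point $(s^*,y^*)$ with $|s^*|\le\Lambda L$, $|y^*|\le w/2$ and

$$w-|y^*|\le\tilde r(s^*,y^*)\le w/2+C\eta.$$

In particular $|y^*|\ge w/4$. After a further shift, which preserves $|y^*|$ and the form of the upper bound, we may assume that $s^*\in[0,t)$.

The map $O^2$ is the identity or a plane rotation. By the pigeonhole principle there is therefore an integer $j\in[2,126]$ with $\|O^j-I\|\le1/10$. The two points $(s^\pm,y^\pm)=(s^*\pm jt,\ O^{\mp j}y^*)$ satisfy

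$$L\le\pm s^\pm\le254L,\qquad |y^\pm-y^*|\le\tfrac1{10}|y^*|,\qquad \tilde r(s^\pm,y^\pm)\le w/2+C_1\eta.\tag{4.2}$$

*Step 2: tilting reduces the clearance.* Let $e\in\mathbb R^{d-1}$ be a unit vector with $|e\cdot y^*|\ge|y^*|/2$. At least half of all unit vectors have this property. Let $\rho^\delta=E(0,(\cos\delta,e\sin\delta))$, and put $c_1=1/(20\Lambda)$. We claim that

$$w(\rho^\delta)\le w(\rho)+C_1\eta-L|\delta|/5\qquad\text{for }|\delta|\le c_1w/L.\tag{4.3}$$

For these $\delta$ we have $|\delta|\le1/20$, and the tilted ray stays in the capsule for times up to $\Lambda L$ in modulus. It passes through both points $(s^\pm,\ e\,s^\pm\tan\delta)$ within that time.

Choose the sign so that $s^\pm\delta\,(e\cdot y^*)\ge0$, and put $\tau=|s^\pm\tan\delta|$. Then $L|\delta|\le\tau\le w/10\le\frac25|y^*|$. By (4.2),

$$|y^\pm-e\,s^\pm\tan\delta|^2\le|y^*|^2-\tfrac45\tau|y^*|+\tau^2\le(|y^*|-\tau/5)^2.$$

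So the tilted ray passes within $w/2-L|\delta|/5$ of a point where $\tilde r\le w/2+C_1\eta$. This proves (4.3).

*Step 3: the measure estimate.* Consider pairs $(\rho,e)$, where $e$ is a unit vector orthogonal to $\rho$. Give them the product of $\mu$ and the uniform probability measure in $e$. Rotation in the plane of $\rho$ and $e$ is a circle action that preserves this measure.

For $W\in[b_0\eta,\bar r]$, let $\mathcal R_W$ be the part of $\mathcal R(\eta,L)$ where $W\le w<2W$. Let $\mathcal R_W'$ be the set of pairs with $\rho\in\mathcal R_W$ for which (4.3) holds. By Step 2, its measure is at least $\mu(\mathcal R_W)/2$.

Suppose that two points of $\mathcal R_W'$ on one circle are separated by an angle $\delta\le c_1W/L$. Apply (4.3) to each of them and add. This gives $\delta\le5C_1\eta/L$.

On a given circle, take a maximal $c_1W/L$-separated subset of $\mathcal R'_W$, with $n$ points say. Then $\mathcal R_W'$ meets the circle in a set of length at most $10C_1n\eta/L$. The $n$ arcs of length $c_1W/L$ centred at these points are disjoint, and $w\le3W$ on them by (4.3). Integrating over all circles gives

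$$\mu(\mathcal R_W)\le\frac{C\eta}{W}\,\mu\{w\le3W\}.$$

A trajectory with $w\le3W$ spends time at least $2W$ in $\{r\le4W\}$ during $|s|\le\Lambda L+W$. The invariance of $\mu$ and (3.1) therefore give $\mu\{w\le3W\}\le CLW$. Thus $\mu(\mathcal R_W)\le C\eta L$. Summing over $O(\log(1/\eta))$ dyadic values of $W$ proves the lemma. $\square$

### 4.2. Counting the tubes

Take $b_1=3b_0+3$. Balls now refer to $\operatorname{dist}=\operatorname{dist}_T$. By Lemma 3.1(i), the flow expands the distances considered below by a factor at most 2 over times up to $T$. By Lemma 3.1(ii), each ball of radius $\varepsilon/4$ used below has measure at least $c\varepsilon^{3d-2}$.

Define the *core* of an admissible vector by

$$U(\rho)=\bigcup_{s\in J(\rho)}B(\rho_s,\varepsilon/4).$$

The members of the given sequence have disjoint cores. To see this, let $\rho$ precede $\rho'$, and suppose that $\operatorname{dist}(\rho_s,\rho'_{s'})<\varepsilon/2$ with $s\in J(\rho)$ and $s'\in J(\rho')$. Then $\operatorname{dist}(\rho_{s-\tau},\rho'_{s'-\tau})<\varepsilon$ for all $\tau$ between $0$ and $s'$. For these $\tau$ we have $r(\rho_{s-\tau})\ge b\varepsilon$. Hence $s-s'\in J^*(\rho)$, and $\rho'$ lies in the tube of $\rho$, contrary to hypothesis.

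*Tubes that stop.* Suppose that $J(\rho)\ne[-T,T]$. Then $U(\rho)$ contains a ball of radius $\varepsilon/4$ inside $\{r\le(b+2)\varepsilon\}$. By (3.1), the number of such members is at most

$$C_b\,\varepsilon^2/\varepsilon^{3d-2}=C_b\,\varepsilon^{4-3d}.$$

For the remaining members put $T_1=T/(\Lambda+2)$, which exceeds $t_*$ for small $\varepsilon$. Let $t(\rho)$ be the least $t\in[t_*,T_1]$ with $\operatorname{dist}(\rho_t,\rho)\le\varepsilon$. If there is none, put $t(\rho)=T_1$. Choose $L=2^lt_*$, with $l\ge0$ an integer, such that $L\le t(\rho)<2L$.

The balls $B(\rho_{-2m\varepsilon},\varepsilon/4)$, for integers $0\le m<L/(2\varepsilon)$, are pairwise disjoint. Otherwise the flow would give $\operatorname{dist}(\rho_\tau,\rho)<\varepsilon$ for some $\tau\in[2\varepsilon,L)$. This is excluded by Lemma 3.1(iii) if $\tau\le t_*$, and by the definition of $t(\rho)$ if $\tau>t_*$. The union $U'(\rho)\subset U(\rho)$ of these balls therefore satisfies

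$$\mu(U'(\rho))\ge cL\,\varepsilon^{3d-3}.\tag{4.4}$$

It lies over $X_0$, because $\rho$ is confined.

*Tubes that do not return.* If there is no return time, then $L>T_1/2\ge c/\varepsilon$. The unit vectors over $X_0$ have finite measure, so (4.4) allows at most $C\varepsilon^{4-3d}$ such members.

*Tubes that return.* Otherwise let $t=t(\rho)$, and let $\rho'\in B(\rho_s,\varepsilon/4)$ with $-L<s\le0$. Since $(\Lambda+1)L\le T$, the trajectory of $\rho'$ stays within $\varepsilon/2$ of that of $\rho_s$ for times up to $\Lambda L$ in modulus. So $w(\rho')\ge b\varepsilon\ge3b_0\varepsilon$. Moreover

$$\operatorname{dist}_L(\rho'_t,\rho')\le\operatorname{dist}(\rho'_t,\rho')\le\varepsilon/2+\operatorname{dist}(\rho_{s+t},\rho_s)+\varepsilon/4<3\varepsilon.$$

Thus $U'(\rho)\subset\mathcal R(3\varepsilon,L)$. By Lemma 4.1 and (4.4), the number of such members with a given $L$ is at most

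$$\frac{C\varepsilon L\log(1/\varepsilon)}{L\,\varepsilon^{3d-3}}=C\varepsilon^{4-3d}\log(1/\varepsilon).$$

There are $O(\log(1/\varepsilon))$ values of $L$. This proves Theorem 3.2. $\square$

## 5. Approximation space and approximation results

### 5.1. Away from corners and edges

On the line or plane containing each face, lay a uniform grid with cells of diameter $\varepsilon$. Call a cell $I$ *regular* if its centre $x_I$ lies in the face and $r(x_I)\ge(b+2)\varepsilon$. A regular cell is contained in the face. The remaining part $\Gamma_{\rm e}$ of the boundary lies in $\{r\le(b+3)\varepsilon\}$.

A *component* is a pair $(I,j)$, where $I$ is a regular cell and $\omega_j$ is a cubature node. We associate with it the admissible vector $(x_I,\omega_j)$. There are $O(k^{d-1})$ components.

For an incoming component, lift $I$ to a neighbourhood of $te_1$ by the map $E$ of §3.5, and let $z(x)$ be the lift of $x\in I$. Define the leading order term

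$$\Psi(x)=\sum_{(I,j)\text{ incoming}}\mathbf 1_I(x)\,\beta_j\,K(\omega^0\cdot\mathbf a)\,v^i(z(x)).\tag{5.1}$$

Here $\omega^0$, $v^i$ and $z$ depend on the component. This is a smoothed geometrical optics field, given explicitly by ray tracing.

Now go through the confined components in any order. If the vector of a component lies in a tube already chosen, assign the component to one such tube. If not, choose the tube of that vector, and assign the component to it. Theorem 3.2 bounds the number of tubes chosen.

Let $(I,j)$ be assigned to the tube of $\rho$. By Lemma 3.1(i),

$$(x,\omega_j)=E_\rho\big((s(x),y(x)),\,\omega(\vartheta)\big)\qquad(x\in I).$$

Here $(s(x),y(x))$ is affine in $x$ and lies within $2\varepsilon$ of $J^*(\rho)\times\{0\}$. The vector $\vartheta$ is constant on $I$, with $|\vartheta|\le\varepsilon^2$.

For each chosen tube, and each multi-index $\alpha$ in $2d-1$ variables with $|\alpha|<p$, define

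$$B_{\rho,\alpha}(x)=\sum_{(I,j)\text{ assigned to }\rho}\mathbf 1_I(x)\,\beta_j\,\big(s(x),y(x),\vartheta\big)^\alpha\,e^{iks(x)}.\tag{5.2}$$

Let $V_{\rm t}$ be the span of these functions. The phase $s$ is arc length along the trajectory, and one coefficient multiplies all the reflections in the sum.

### 5.2. Near corners and edges

On $\Gamma_{\rm e}$ we use a conventional graded $hp$ space.

**Lemma 5.1.** There is a space $V_{\rm e}$ of piecewise polynomials of degree less than $p$ on $\Gamma_{\rm e}$, independent of $\mathbf a$, such that

$$\dim V_{\rm e}\le Cp^{d-1}\big(k^{d-1}\varepsilon+k^{d-2}p+p^{d-1}\big),\qquad 
\inf_{v\in V_{\rm e}}\|\partial_nu-v\|_{L^2(\Gamma_{\rm e})}\le Ck^3e^{-p}M(u).$$

*Proof.* Put $h(x)=\min(r(x),1/k)$. By Lemma 2.2 and Hölder's inequality, there is a constant $C_2$ such that

$$\|\partial_nu\|_{L^2(\{h<h_0\})}\le Ck^2e^{-p}M(u),\qquad h_0=e^{-C_2p}/k.$$

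We approximate by zero on that set.

Elsewhere we use the interior estimate

$$|\partial^\alpha v(x)|\le C^{|\alpha|+1}|\alpha|!\,\varrho^{-|\alpha|-d/2}\|v\|_{L^2(B(x,\varrho))}\tag{5.3}$$

for Helmholtz solutions, valid when $\varrho\le1/k$. It follows from the estimate for harmonic functions, applied to $v(x)e^{kx_{d+1}}$.

Suppose that $d=3$. Let $\ell(x)$ be the minimum of $1/k$ and the distance from $x$ to the vertices. We claim that, in suitable orthogonal coordinates on the face,

$$|\partial_1^i\partial_2^j\partial_nu(x)|\le C^{i+j+1}\,i!\,j!\;\ell^{-i}h^{-j-5/2}M(u).\tag{5.4}$$

If $r(x)\ge c\ell(x)$, with $c$ small, this follows from (5.3) applied to the odd extension of $u$.

If $r(x)<c\ell(x)$, then $D$ coincides with a wedge in a ball $B(x,2c'\ell)$, where $c'\gg c$ is fixed. Take the first coordinate along the edge of the wedge. Difference quotients show that each $\partial_1^iu$ is again a solution vanishing on the faces. Caccioppoli's inequality on $i$ nested balls, together with $k\ell\le1$, gives

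$$\|\partial_1^iu\|_{L^2(D\cap B(x,c'\ell))}\le C(Ci/\ell)^iM(u).$$

Applying (5.3) to the odd extension of $\partial_1^iu$, on a ball of radius comparable to $h$, gives (5.4).

Consider the rectangle centred at $x$ with sides $c_2\ell$ and $c_2h$. If $c_2$ is small in terms of $C_2$, it lies in the face, and by (5.4) the Taylor polynomial of degree $p-1$ approximates $\partial_nu$ there with error at most

$$Ch^{-5/2}e^{-(1+5C_2/2)p}M(u)\le Ck^{5/2}e^{-p}M(u).$$

To cover $\Gamma_{\rm e}\cap\{h\ge h_0\}$ by such rectangles, split it dyadically in $h$ and $\ell$.

- Where $h\sim\ell\sim1/k$, we need $O(k^2\varepsilon)$ rectangles.
- For each of the $O(p)$ smaller scales of $h$ with $\ell\sim1/k$, we need $O(k)$.
- For each of the $O(p^2)$ remaining pairs of scales, we need $O(1)$.

Assign each point to one rectangle containing it. This gives the required space.

For $d=2$ the same argument uses only (5.3), with $O(k\varepsilon+p)$ intervals of length $c_2h$. $\square$

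### 5.3. The best approximation estimate

Extend the functions in $V_{\rm e}$ by zero, and put $V=V_{\rm t}+V_{\rm e}$ and $N=\dim V$. The space depends on $\Omega$, $k$ and $p$, but not on $\mathbf a$.

**Theorem 5.2.** For every $\Omega$ as in §2 there are $C,c_0>0$ such that, for all $k$, all integers $2\le p\le c_0k$ and all incident directions,

$$N\le Ck^{d-4/3}p^{d+1/3}\log^2k\tag{5.5}$$

and

$$\inf_{v\in V}\|\partial_nu-\Psi-v\|_{L^2(\Gamma)}\le Ck^7e^{-p}\|\partial_nu\|_{L^2(\Gamma)}.\tag{5.6}$$

*Proof.* By Theorem 3.2 there are at most $C(k/p)^{d-4/3}\log^2k$ tubes, each with at most $p^{2d-1}$ functions (5.2). This gives (5.5) for $V_{\rm t}$. The bound for $\dim V_{\rm e}$ in Lemma 5.1 is smaller, since $p\le k$.

For each chosen tube, apply Theorem 3.4 to $u\circ E_\rho$ with $J=J^*(\rho)$. Let $c_{\rho,\alpha}$ be the coefficients of the resulting Taylor polynomial, and put

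$$v_{\rm t}=\sum_{\rho,\alpha}c_{\rho,\alpha}B_{\rho,\alpha}.$$

The coefficients depend only on the tube, so the same polynomial serves for every component assigned to it.

On a regular cell, compare $\Psi+v_{\rm t}$ with (3.4) term by term. Use Theorem 3.4 for the confined components and Lemma 3.5 for the incoming ones. Since $\sum_j|\beta_j|\le Ck^3$,

$$|\partial_nu-\Psi-v_{\rm t}|\le Ck^5e^{-p}\big(M(u)+\|\partial_nu\|_{L^1(\Gamma)}\big).$$

On $\Gamma_{\rm e}$ both $\Psi$ and $v_{\rm t}$ vanish, and Lemma 5.1 applies. Finally, bound $M(u)$ by Lemma 2.2. $\square$

**Remark 5.3.** No resolvent estimate enters Theorem 5.2. It holds with the same constants at wavenumbers where the obstacle is nearly resonant.

## 6. Galerkin method

We do not assume that $\mathcal A$ is coercive. Instead we seek $\varphi_N\in V$ such that

$$\langle\mathcal A\varphi_N,\mathcal Av\rangle_{L^2(\Gamma)}=\langle f-\mathcal A\Psi,\mathcal Av\rangle_{L^2(\Gamma)}\qquad\text{for all }v\in V.\tag{6.1}$$

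Since $\mathcal A$ is invertible, there is exactly one solution. It minimises the residual $\|\mathcal A(\Psi+v)-f\|_{L^2(\Gamma)}$ over $V$. The matrix of (6.1) is the same for all incident directions.

**Theorem 6.1.** For all $k$ and all integers $2\le p\le c_0k$,

$$\|\mathcal A(\Psi+\varphi_N)-f\|_{L^2(\Gamma)}\le Ck^8e^{-p}\|\partial_nu\|_{L^2(\Gamma)}$$

and

$$\frac{\|\partial_nu-\Psi-\varphi_N\|_{L^2(\Gamma)}}{\|\partial_nu\|_{L^2(\Gamma)}}\le Ck^8\|\mathcal A^{-1}\|\,e^{-p}.$$

*Proof.* The first bound follows from the minimising property, (5.6) and Lemma 2.1(i). The second follows by applying $\mathcal A^{-1}$ to the residual. $\square$

Define $u_N$ by replacing $\partial_nu$ with $\Psi+\varphi_N$ in (2.1). Approximate the far field pattern

$$u^\infty(\hat x)=-\int_\Gamma e^{-ik\hat x\cdot x'}\partial_nu(x')\,ds(x')$$

by the function $u_N^\infty$ obtained from the same replacement.

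**Corollary 6.2.** Let $\Omega$ be any Lipschitz polygon or polyhedron as in §2, and let $\delta>0$. There are a set $\mathcal J$ of measure at most $\delta$ and a constant $C_\delta$ with the following property. Let $k\notin\mathcal J$ and $0<\mathrm{tol}<1/2$, and suppose that $p=\lceil C_\delta\log(k/\mathrm{tol})\rceil\le c_0k$. Then, for every incident direction, each of

$$\frac{\|\partial_nu-\Psi-\varphi_N\|_{L^2(\Gamma)}}{\|\partial_nu\|_{L^2(\Gamma)}},\qquad \|u-u_N\|_{L^2(D\cap B_R)},\qquad \|u^\infty-u_N^\infty\|_{L^\infty(\mathbb S)}$$

is at most $\mathrm{tol}$, and

$$N\le C'_\delta\,k^{d-4/3}\log^{d+7/3}(k/\mathrm{tol}).$$

*Proof.* The last two errors are at most $C\|\partial_nu-\Psi-\varphi_N\|_{L^2(\Gamma)}$, by Schur's test and the Cauchy–Schwarz inequality respectively. Also $\|\partial_nu\|_{L^2(\Gamma)}\le Ck\|\mathcal A^{-1}\|$. Now combine Theorem 6.1, Lemma 2.1(ii) and (5.5). $\square$

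**Remark 6.3.** The set $\mathcal J$ may be taken empty whenever $\|\mathcal A^{-1}\|$ is polynomially bounded. This is known, for example, for two aligned squares or cubes [9]. More generally, Theorem 6.1 and (5.5) give any algebraic accuracy with $N=o(k^{d-1})$ as long as $\|\mathcal A^{-1}\|\le\exp(k^\gamma)$ for some $\gamma<1/(3d+1)$.

## 7. Discussion

Our results, like those of [7], bound the number of degrees of freedom. Dense elimination for (6.1) takes $O(k^{3d-4})$ operations, up to logarithms, against $O(k^{3d-3})$ for a conventional discretisation. We do not claim that the total work is $o(k^{d-1})$. The description of $V$ and $\Psi$ already involves $O(k^{d-1})$ components, although these are found by ray tracing alone. We have not analysed quadrature or the conditioning of the spanning set (5.2). The constants have not been optimised, and we report no computations.

We also do not claim that the exponent $d-4/3$ is optimal. The count in §4.2 allows a fixed proportion of all rays to stay near the obstacle for a time $k^{1/3}$. When most rays escape sooner, one can expect to do better, and [7, 17] show how much better in the simplest geometries. The smallest exponent valid for all polygons is an open question.

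The flatness of the faces is used in two places. It keeps a tube narrow for a time that is a power of $k$, and it makes nearly periodic rays local maxima of the clearance, up to a small error. For curved obstacles, where neighbouring rays can separate exponentially, a saving by a power of $k$ would need a different idea.

## References

1. J.-D. Benamou, F. Collino and O. Runborg, *Numerical microlocal analysis of harmonic wavefields*, J. Comput. Phys. 199 (2004).
2. E. B. Bogomolny, *Semiclassical quantization of multidimensional systems*, Nonlinearity 5 (1992).
3. Y. Canzani and J. Galkowski, *Eigenfunction concentration via geodesic beams*, J. Reine Angew. Math. 775 (2021).
4. M. Cekić, B. Georgiev and M. Mukherjee, *Polyhedral billiards, eigenfunction concentration and almost periodic control*, Comm. Math. Phys. 377 (2020).
5. S. N. Chandler-Wilde, I. G. Graham, S. Langdon and M. Lindner, *Condition number estimates for combined potential boundary integral operators in acoustic scattering*, J. Integral Equations Appl. 21 (2009).
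6. S. N. Chandler-Wilde, I. G. Graham, S. Langdon and E. A. Spence, *Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering*, Acta Numer. 21 (2012).
7. S. N. Chandler-Wilde, D. P. Hewett, S. Langdon and A. Twigger, *A high frequency boundary element method for scattering by a class of nonconvex obstacles*, Numer. Math. 129 (2015); arXiv:1401.2817.
8. S. N. Chandler-Wilde and S. Langdon, *A Galerkin boundary element method for high frequency scattering by convex polygons*, SIAM J. Numer. Anal. 45 (2007).
9. S. N. Chandler-Wilde, E. A. Spence, A. Gibbs and V. P. Smyshlyaev, *High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis*, SIAM J. Math. Anal. 52 (2020).
10. T. Chaumont-Frelet, V. Dolean and M. Ingremeau, *Efficient approximation of high-frequency Helmholtz solutions by Gaussian coherent states*, Numer. Math. 156 (2024).
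11. T. Chaumont-Frelet, M. Ingremeau and F. Proust, *An efficient Galerkin method for high-frequency scattering problems using Wilson bases*, arXiv:2607.19950.
12. M. Dauge, *Elliptic Boundary Value Problems on Corner Domains*, Lecture Notes in Math. 1341, Springer, 1988.
13. G. Galperin, T. Krüger and S. Troubetzkoy, *Local instability of orbits in polygonal and polyhedral billiards*, Comm. Math. Phys. 169 (1995).
14. A. Gibbs, S. N. Chandler-Wilde, S. Langdon and A. Moiola, *A high-frequency boundary element method for scattering by a class of multiple obstacles*, IMA J. Numer. Anal. 41 (2021).
15. D. P. Hewett, *Shadow boundary effects in hybrid numerical-asymptotic methods for high-frequency scattering*, European J. Appl. Math. 26 (2015).
16. D. P. Hewett, S. Langdon and S. N. Chandler-Wilde, *A frequency-independent boundary element method for scattering by two-dimensional screens and apertures*, IMA J. Numer. Anal. 35 (2015).
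17. D. P. Hewett, S. Langdon and J. M. Melenk, *A high frequency hp boundary element method for scattering by convex polygons*, SIAM J. Numer. Anal. 51 (2013).
18. D. Lafontaine, E. A. Spence and J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, Comm. Pure Appl. Math. 74 (2021); arXiv:1903.12172.
19. M. Löhndorf and J. M. Melenk, *Wavenumber-explicit hp-BEM for high frequency scattering*, SIAM J. Numer. Anal. 49 (2011).
20. *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
21. M. M. Popov, *A new method of computation of wave fields using Gaussian beams*, Wave Motion 4 (1982).
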